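\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fW}{\mathfrak{W}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A short proof of well-posedness for the 2d Zakharov system\\
with $L^2$ Schr\"odinger data}
\author{Claude}
\date{Autonomous unpublished manuscript}

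\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bejenaru, Herr, Holmer and Tataru
that the Zakharov system on $\R^2$ is locally well-posed for large data in
$L^2\times H^{-1/2}\times H^{-3/2}$, including their optimal lower bound for
the lifespan. The Cauchy--Schwarz inequality reduces the nonlinear estimates
to a bound for the area in which a strip meets an annulus. No
Littlewood--Paley or angular decomposition, Strichartz estimate or nonlinear
Loomis--Whitney theorem is used. The iteration takes place in standard
Bourgain spaces and gives uniqueness in a larger class.
\end{abstract}

\noindent{\small AMS classification: 35Q55}

\section{Introduction and main result}\label{sect:intro}

This paper is concerned with the Cauchy problem
\begin{equation}\label{eq:zs}
\begin{aligned}
 i\partial_t u+\Delta u&=nu,\\
 \partial_t^2n-\Delta n&=\Delta|u|^2,\\
 (u,n,\partial_tn)|_{t=0}&=(u_0,n_0,n_1),
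\end{aligned}
\end{equation}
for a complex field $u$ and a real field $n$ on $\R^2\times\R$. These are
Zakharov's equations \cite{Z} for Langmuir waves.

We take the data in the Hilbert space
\[
 \mathbf H:=L^2(\R^2;\C)\times H^{-1/2}(\R^2;\R)\times H^{-3/2}(\R^2;\R),
\]
and for $0<r\le R$ we put
\[
 \mathbf H_{R,r}:=\{(u_0,n_0,n_1)\in\mathbf H:\
 \|(u_0,n_0,n_1)\|_{\mathbf H}\le R,\ \|u_0\|_{L^2}\le r\}.
\]
Let $\mathbf X_T^{0,-1/2}$ consist of the pairs $(u,n)$ with
$(u,n,\partial_tn)\in C([0,T];\mathbf H)$, equipped with the supremum norm.
Our purpose is to give an elementary proof of the following result of
Bejenaru--Herr--Holmer--Tataru \cite[Theorem 1.1]{BHHT}.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let
$0<r\le R$ and
\[
 0<T\le c\min\{\la R\ra^{-2}r^{-2},1\}.
\]
Then there is a subspace $\mathbf X_T\subset\mathbf X_T^{0,-1/2}$ in which
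\eqref{eq:zs} has exactly one solution for each
$(u_0,n_0,n_1)\in\mathbf H_{R,r}$. The solution map
$\mathbf H_{R,r}\to\mathbf X_T^{0,-1/2}$ is Lipschitz continuous.
\end{theorem}

\begin{remark}
The space $\mathbf X_T$ and the product $nu$ are defined in
Section~\ref{sect:reduced}. Our solutions belong to the uniqueness class of
\cite{BHHT}, and $\mathbf X_T$ contains that class; see
Remark~\ref{rem:class}.
\end{remark}

Fourier restriction norms were applied to \eqref{eq:zs} by
Bourgain--Colliander \cite{BC}, who treated the energy space, and by
Ginibre--Tsutsumi--Velo \cite{GTV}, who reached
$H^{1/2}\times L^2\times H^{-1}$. Theorem~\ref{main} gains another half
derivative. It is also shown in \cite{BHHT} that the flow map is not $C^2$ at
lower regularity, and that for $r$ above the $L^2$ norm of the ground state
the blow-up solutions of Glangetas--Merle \cite{GM} rule out a better power
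of $R$ in the lifespan. We do not revisit these counterexamples. For other
regularities and for three dimensions see Bejenaru--Herr \cite{BH}, Sanwal
\cite{S} and Chen--Wu \cite{CW}.

The difficulty of Theorem~\ref{main} lies in one trilinear estimate. Its
proof in \cite{BHHT} decomposes all three functions in frequency and in
modulation, adds a Whitney decomposition in angle, and treats five types of
interaction separately. The tools are bilinear Strichartz estimates and a
nonlinear Loomis--Whitney theorem \cite{BCW,BHT}. The appendix of
\cite{BHHT} offers a substitute for the latter but keeps the decompositions.
More recently, Hu--Tu--Zhou \cite{HTZ} proposed a physical space approach,
based on paraproduct and directional decompositions, mixed-norm Strichartz
estimates and a div-curl lemma. Their theorem does not quantify the
lifespan.

Here the only dyadic decomposition is in modulation. Two applications of the
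Cauchy--Schwarz inequality bound the trilinear form by the volume of the
intersection of three translated neighborhoods of the characteristic
surfaces (Lemma~\ref{lem:cs}). This device is known. It is the usual proof
of the Loomis--Whitney inequality in $\R^3$, and Koch--Steinerberger
\cite{KoS} carried it over to curved transversal surfaces. Closest to our
formulation is the work of Kinoshita--Schippa \cite{KiS}, who use triple
intersections of thickened transversal surfaces. A related argument for the
KP-I equation appears in Ionescu--Kenig--Tataru \cite{IKT}.

Our observation is that for the Zakharov system there is no need to arrange
transversality first. The full triple intersection projects into the
intersection of a strip with a perturbed annulus. The area of this set is
easy to estimate even where the two are tangent
(Proposition~\ref{prop:vol}), and the resulting bound is the sharp one for
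all interactions at once. The rest of the proof follows known lines: the
first order reduction and the linear estimates come from \cite{GTV}, and the
lifespan is obtained, as in \cite{BHHT}, by the iteration of
Colliander--Holmer--Tzirakis \cite{CHT}. We include proofs of these steps as
well.

Section~\ref{sect:not} fixes notation, and Section~\ref{sect:reduced}
rewrites \eqref{eq:zs} as a first order system. The nonlinear estimates are
proved in Section~\ref{sect:mult}. Section~\ref{sect:proof} completes the
proof of Theorem~\ref{main}.

\section{Notation and function spaces}\label{sect:not}

The constants denoted by $C$ or implied by $\ls$ are absolute, and
$\la\cdot\ra=(1+|\cdot|^2)^{1/2}$. We fix a real function
$\psi\in C_0^\infty((-2,2))$ with $\psi=1$ on $[-1,1]$, and we write
$P_{\le N}=\psi(|\nabla|/N)$. Throughout the paper
\[
 b=\tfrac5{12}.
\]
The unitary space-time Fourier transform is denoted by $\cF$, and its
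variable by $\zeta=(\xi,\tau)\in\R^2\times\R$; likewise
$\zeta_j=(\xi_j,\tau_j)$. The Schr\"odinger and wave modulations are
\[
 \sigma_S(\zeta)=\tau+|\xi|^2,\qquad \sigma_W(\zeta)=\tau+\la\xi\ra,
\]
and for $L\ge1$ we set
\[
 \fS_L=\{\zeta:|\sigma_S(\zeta)|\le L\},\qquad
 \fW_L=\{\zeta:|\sigma_W(\zeta)|\le L\}.
\]
For $a\in\R$ the Bourgain spaces $S^a$ and $W^a$ are the completions of
$\mathcal S(\R^3)$ in the norms
\[
 \|u\|_{S^a}=\|\la\sigma_S\ra^a\cF u\|_{L^2},\qquad
 \|v\|_{W^a}=\|\la\xi\ra^{-1/2}\la\sigma_W\ra^a\cF v\|_{L^2}.
\]

For pairs $z=(u,v)$ we use the Hilbert spaces
$\cH=L^2(\R^2;\C)\times H^{-1/2}(\R^2;\C)$ and $Z^a=S^a\times W^a$. The
group $U(t)(u_0,v_0)=(e^{it\Delta}u_0,e^{-it\la\nabla\ra}v_0)$ is unitary on
$\cH$, and
\begin{equation}\label{eq:conj}
 \|z\|_{Z^a}=\|U(-t)z(t)\|_{H^a_t(\R;\cH)}.
\end{equation}
Hence multiplication by a function in $C_0^\infty(\R_t)$ is bounded on
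$Z^a$. Time translations are isometries. For a compact interval $J$, the
spaces $S^a(J)$, $W^a(J)$ and $Z^a(J)$ consist of the restrictions to times
in the interior of $J$, and carry the quotient norms.

\section{The reduced system}\label{sect:reduced}

As in \cite{GTV}, put $v=n+i\la\nabla\ra^{-1}\partial_tn$. Then
\eqref{eq:zs} becomes
\begin{equation}\label{eq:red}
\begin{aligned}
 i\partial_tu+\Delta u&=(\Re v)u,\\
 i\partial_tv-\la\nabla\ra v&=-\la\nabla\ra^{-1}\big(\Delta|u|^2+\Re v\big).
\end{aligned}
\end{equation}
Conversely, let $n=\Re v$. The imaginary part of the second equation reads
$\partial_tn=\la\nabla\ra\Im v$, and its real part is then the wave equation
in \eqref{eq:zs}. The substitution identifies $\mathbf H$ isometrically with
$\cH$, so it suffices to study \eqref{eq:red}. We denote its right-hand side
by $F(z)$, where $z=(u,v)$.

For $z\in Z^0=L^2(\R;\cH)$ we have $|u|^2\in L^1_{t,x}$ and
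$(P_{\le N}\Re v)u\in L^1_tL^2_x$. We define
\begin{equation}\label{eq:product}
 (\Re v)u:=\lim_{N\to\infty}(P_{\le N}\Re v)u
\end{equation}
in the sense of distributions. This definition is local in time and gives
the usual product when $v\in L^2_{t,x}$. We will see after
Theorem~\ref{thm:bil} that the limit exists for every $z\in Z^b$.

\begin{definition}\label{def:sol}
A \emph{solution} on a compact interval $J$ is a pair
$z\in Z^b(J)\cap C(J;\cH)$ which satisfies \eqref{eq:red} in the sense of
distributions in the interior of $J$. The space $\mathbf X_T$ consists of
those $(u,n)\in\mathbf X_T^{0,-1/2}$ for which
$(u,n+i\la\nabla\ra^{-1}\partial_tn)\in Z^b([0,T])$.
\end{definition}

\section{Multilinear estimates}\label{sect:mult}

The nonlinearity is controlled by the following theorem.

\begin{theorem}\label{thm:bil}
For $u,u_1,u_2,v\in\mathcal S(\R^3)$,
\begin{align}
 \|uv\|_{S^{-b}}+\|u\bar v\|_{S^{-b}}&\ls\|u\|_{S^b}\|v\|_{W^b},
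 \label{eq:bil1}\\
 \|\la\nabla\ra(u_1\bar u_2)\|_{W^{-b}}&\ls\|u_1\|_{S^b}\|u_2\|_{S^b}.
 \label{eq:bil2}
\end{align}
\end{theorem}

In particular, $(u,v)\mapsto(\Re v)u$ has a continuous extension
$B:S^b\times W^b\to S^{-b}$. By density,
$B(u,P_{\le N}v)=(P_{\le N}\Re v)u$ for each $N$. Since $P_{\le N}v\to v$ in
$W^b$, the limit \eqref{eq:product} exists and equals $B(u,v)$. The products
are local in time, so the bounds for $(\Re v)u$ and $u_1\bar u_2$ pass to
the spaces on any interval $J$. The linear term in $F$ satisfies
$\|\la\nabla\ra^{-1}\Re v\|_{W^{-b}}\le\|v\|_{L^2_tH^{-1/2}_x}\le\|v\|_{W^b}$.
Therefore
\begin{equation}\label{eq:F}
 \|F(z)-F(z')\|_{Z^{-b}(J)}\ls
 \big(1+\|z\|_{Z^b(J)}+\|z'\|_{Z^b(J)}\big)\|z-z'\|_{Z^b(J)}.
\end{equation}

By duality, each of the three bounds in Theorem~\ref{thm:bil} is equivalent
to
\[
 \Big|\int v\,\bar u_1u_2\,dx\,dt\Big|
 \ls\|v\|_{W^b}\|u_1\|_{S^b}\|u_2\|_{S^b}.
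\]
For non-negative functions on $\R^3$ let
\[
 I(f,g_1,g_2)=\iint f(\zeta_1-\zeta_2)g_1(\zeta_1)g_2(\zeta_2)
 \,d\zeta_1\,d\zeta_2.
\]
By Plancherel's theorem, it is then enough to prove the next proposition.

\begin{proposition}\label{prop:tri}
For $v,u_1,u_2\in\mathcal S(\R^3)$,
\[
 I(|\cF v|,|\cF u_1|,|\cF u_2|)\ls\|v\|_{W^b}\|u_1\|_{S^b}\|u_2\|_{S^b}.
\]
\end{proposition}

Its proof closes this section. We first reduce estimates for $I$ to
estimates for volumes; compare \cite{KoS,KiS}.

\begin{lemma}[Cauchy--Schwarz]\label{lem:cs}
Let $f,g_1,g_2\in L^2(\R^3)$ be non-negative and vanish outside the Borel
sets $\Sigma_0,\Sigma_1,\Sigma_2$, respectively. Put
\[
 E(\zeta_0,\zeta_1)=\Sigma_2\cap(\Sigma_1-\zeta_0)\cap(\zeta_1-\Sigma_0).
\]
Then
\[
 I(\la\xi\ra^{1/2}f,g_1,g_2)\le
 \sup_{\zeta_0\in\Sigma_0,\ \zeta_1\in\Sigma_1}
 \big(\la\xi_0\ra\,|E(\zeta_0,\zeta_1)|\big)^{1/2}\,
 \|f\|_{L^2}\|g_1\|_{L^2}\|g_2\|_{L^2}.
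\]
\end{lemma}

\begin{proof}
The left-hand side is at most $\|g_2\|_{L^2}\|G\|_{L^2(\Sigma_2)}$, where
\[
 G(\zeta)=\int\la\xi_1-\xi\ra^{1/2}f(\zeta_1-\zeta)1_{\Sigma_1}(\zeta_1)
 \cdot g_1(\zeta_1)1_{\Sigma_0}(\zeta_1-\zeta)\,d\zeta_1.
\]
Here each function has been paired with the support condition of the other.
Apply the Cauchy--Schwarz inequality to these two factors, and substitute
$\zeta_0=\zeta_1-\zeta$ in the first:
\[
 G(\zeta)^2\le
 \int\la\xi_0\ra f(\zeta_0)^2\,1_{\Sigma_1}(\zeta_0+\zeta)\,d\zeta_0
 \int g_1(\zeta_1)^2\,1_{\Sigma_0}(\zeta_1-\zeta)\,d\zeta_1.
\]
Integration over $\zeta\in\Sigma_2$ gives
\[
 \|G\|_{L^2(\Sigma_2)}^2\le\iint\la\xi_0\ra\,|E(\zeta_0,\zeta_1)|\,
 f(\zeta_0)^2g_1(\zeta_1)^2\,d\zeta_0\,d\zeta_1.\qedhere
\]
\end{proof}

Next we record two properties of an annulus which survive a Lipschitz
perturbation. We write $\xi=(p,q)$.

\begin{lemma}[Perturbed annuli]\label{lem:ann}
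Let $M\ge1$, let $\varphi\in C^1(\R^2;\R)$ satisfy $|\nabla\varphi|\le1$,
and let
\[
 D=\big\{\xi\in\R^2:\ \big||\xi|^2+\varphi(\xi)\big|\le M\big\}.
\]
\begin{enumerate}
\item[(i)] The area of $D$ is $\ls M$.
\item[(ii)] If $d\ge1$, each line $p=\mathrm{const}$ meets
$D\cap\{|q|\ge d\}$ in a set of length at most $4M/d$. The same holds with
$p$ and $q$ interchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi=|\xi|^2+\varphi$. In polar coordinates $(s,\theta)$ we have
$\partial_s\Psi\ge2s-1\ge s$ for $s\ge1$. Hence
$\int_1^\infty1_D\,s\,ds\le2M$ on every ray, and $|D|\le\pi+4\pi M$.
Similarly, on each half-line $\pm q\ge d$ we have
$\pm\partial_q\Psi\ge2d-1\ge d$, so this half-line meets $D$ in a set of
length at most $2M/d$.
\end{proof}

The following bound is the main step. It involves no localization in
frequency or angle.

\begin{proposition}[Volume of the triple intersection]\label{prop:vol}
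Let $L_0,L_1,L_2\ge1$ and $L=\max\{L_0,L_1,L_2\}$. If
$\zeta_0,\zeta_1\in\R^3$ and $|\tau_0|\le\la\xi_0\ra+L_0$, then the set
\[
 E=\fS_{L_2}\cap(\fS_{L_1}-\zeta_0)\cap(\zeta_1-\fW_{L_0})
\]
satisfies
\begin{equation}\label{eq:vol}
 |\xi_0|\,|E|\ls\frac{L_0L_1L_2}{\sqrt L}.
\end{equation}
\end{proposition}

\begin{proof}
The translate $E+\zeta_0$ is a set of the same form, with $L_1,L_2$
interchanged and $(\zeta_0,\zeta_1)$ replaced by
$(-\zeta_0,\zeta_1+\zeta_0)$. We may therefore assume $L_2\le L_1$. By
rotation invariance we may also assume $\xi_0=(\rho,0)$ with $\rho>0$. Put
$M=\max\{L_0,L_2\}$, so that $L=\max\{L_1,M\}$.

A point $\zeta=(\xi,\tau)$ lies in $E$ precisely when
\begin{equation}\label{eq:three}
 \big|\tau+|\xi|^2\big|\le L_2,\quad
 \big|\tau+\tau_0+|\xi+\xi_0|^2\big|\le L_1,\quad
 \big|\tau_1-\tau+\la\xi_1-\xi\ra\big|\le L_0.
\end{equation}
For fixed $\xi$ this confines $\tau$ to an interval of length
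$2\min\{L_0,L_2\}=2L_0L_2/M$. Using the first condition to eliminate $\tau$
from the other two, we find that $\xi=(p,q)$ satisfies
\begin{align}
 |2\rho p+\rho^2+\tau_0|&\le2L_1,\label{eq:strip}\\
 \big||\xi|^2+\la\xi_1-\xi\ra+\tau_1\big|&\le2M.\label{eq:annulus}
\end{align}
Condition \eqref{eq:strip} defines a vertical strip of width $2L_1/\rho$,
and \eqref{eq:annulus} defines a perturbed annulus as in
Lemma~\ref{lem:ann}. It remains to show that their intersection $\Omega$ has
area
\begin{equation}\label{eq:area}
 |\Omega|\ls\frac{L_1}{\rho}\cdot\frac{M}{\sqrt L}.
\end{equation}
For the part of $\Omega$ where $|q|\ge\sqrt L$, this follows by integrating
Lemma~\ref{lem:ann}(ii), with $d=\sqrt L$, across the strip. Let $\Omega'$
be the part where $|q|<\sqrt L$.

\emph{Case 1: $L=M$.} The set $\Omega'$ lies in a rectangle of area
$4L_1\sqrt L/\rho$, which is the required bound.

\emph{Case 2: $L=L_1$.} We need $|\Omega'|\ls M\sqrt L/\rho$. If
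$\rho\le4\sqrt L$, this follows from Lemma~\ref{lem:ann}(i). If
$\rho>4\sqrt L$, then \eqref{eq:strip} and $|\tau_0|\le\rho+2L$ give
\[
 2\rho|p|\ge\rho^2-\rho-4L\ge\tfrac12\rho^2,
\]
so that $|p|\ge\rho/4\ge1$ on $\Omega$. By Lemma~\ref{lem:ann}(ii), every
horizontal section of $\Omega$ has length $\ls M/\rho$. Integration over
$|q|<\sqrt L$ completes the proof of \eqref{eq:area}.
\end{proof}

Only a summation over the modulations is left.

\begin{proof}[Proof of Proposition \ref{prop:tri}]
Let $f,g_1,g_2\ge0$ vanish outside $\fW_{L_0},\fS_{L_1},\fS_{L_2}$,
respectively, and let $L=\max\{L_0,L_1,L_2\}$. We claim that
\begin{equation}\label{eq:block}
 I(\la\xi\ra^{1/2}f,g_1,g_2)\ls\frac{(L_0L_1L_2)^{1/2}}{L^{1/4}}
 \|f\|_{L^2}\|g_1\|_{L^2}\|g_2\|_{L^2}.
\end{equation}
For $f1_{\{|\xi|>1\}}$ this follows from Lemma~\ref{lem:cs}, with
$\Sigma_0=\fW_{L_0}\cap\{|\xi|>1\}$, and Proposition~\ref{prop:vol}. For
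$f1_{\{|\xi|\le1\}}$ we apply Lemma~\ref{lem:cs} with
$\Sigma_0=\fW_{L_0}\cap\{|\xi|\le1\}$. The points of $E(\zeta_0,\zeta_1)$
then satisfy $|\xi-\xi_1|\le1$ in addition to \eqref{eq:three}, so
\[
 |E(\zeta_0,\zeta_1)|\le2\pi\min\{L_0,L_1,L_2\}\le2\pi L_0L_1L_2/L.
\]
This proves \eqref{eq:block}.

From now on $L_0,L_1,L_2,L$ range over $\{1,2,4,\dots\}$. Let $f^{L_0}$ be
the restriction of $\la\xi\ra^{-1/2}|\cF v|$ to
$\{L_0/2<\la\sigma_W\ra\le L_0\}$. For $j=1,2$ let $g_j^{L_j}$ be the
restriction of $|\cF u_j|$ to $\{L_j/2<\la\sigma_S\ra\le L_j\}$. The
sequences
\[
 \alpha_0(L_0)=L_0^b\|f^{L_0}\|_{L^2},\qquad
 \alpha_j(L_j)=L_j^b\|g_j^{L_j}\|_{L^2}
\]
have $\ell^2$ norms comparable to $\|v\|_{W^b}$ and $\|u_j\|_{S^b}$. Since
$b=\frac5{12}$, the constant in \eqref{eq:block} equals
$\prod_{j=0}^2L_j^b(L_j/L)^{1/12}$. Hence
\[
 I(|\cF v|,|\cF u_1|,|\cF u_2|)\ls\sum_L\prod_{j=0}^2\beta_j(L),\qquad
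 \beta_j(L):=\sum_{L_j\le L}\Big(\frac{L_j}{L}\Big)^{1/12}\alpha_j(L_j).
\]
By Young's inequality,
$\|\beta_j\|_{\ell^3}\le\|\beta_j\|_{\ell^2}\ls\|\alpha_j\|_{\ell^2}$.
H\"older's inequality now gives the proposition, and with it
Theorem~\ref{thm:bil}.
\end{proof}

\section{Linear estimates and the proof of Theorem \ref{main}}
\label{sect:proof}

We write $\cI(G)(t)=\int_0^tU(t-s)G(s)\,ds$. The following estimates are
standard; see \cite[Section 2]{GTV}.

\begin{lemma}\label{lem:lin}
Let $0<\delta\le1$ and $J=[0,\delta]$. There is an absolute constant $C_0$
such that
\begin{equation}\label{eq:hom}
 \|U(t)z_0\|_{Z^b(J)}\le C_0\delta^{1/12}\|z_0\|_{\cH}.
\end{equation}
The operator $\cI$ extends continuously to $Z^{-b}(J)$, and
\begin{equation}\label{eq:inhom}
 \delta^{-1/6}\|\cI(G)\|_{Z^b(J)}+\delta^{-1/12}\|\cI(G)\|_{C(J;\cH)}
 +\|\cI(G)\|_{Z^{1-b}(J)}\ls\|G\|_{Z^{-b}(J)}.
\end{equation}
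Both estimates also hold for each component separately.
\end{lemma}

\begin{proof}
By \eqref{eq:conj}, these are statements about $\cH$-valued functions of
$t$. The first follows from $\|\psi(t/\delta)\|_{H^b}\ls\delta^{1/2-b}$.

For the second, let $g\in\mathcal S(\R;\cH)$ with $\|g\|_{H^{-b}}=1$. Write
$g=g_0+h'$, where $\hat g_0=1_{\{|\tau|\le1/\delta\}}\hat g$ and
$\hat h=(i\tau)^{-1}1_{\{|\tau|>1/\delta\}}\hat g$. For $0\le a\le1-b$,
Plancherel's theorem and the Cauchy--Schwarz inequality give
\[
 \|g_0\|_{L^2}\ls\delta^{-b},\qquad
 \|h\|_{H^a}\ls\delta^{1-a-b},\qquad
 \|h\|_{L^\infty}\ls\delta^{1/2-b}.
\]
On $J$ we have $\int_0^tg=h(t)+k(t)$, where
$k(t)=\psi(t/\delta)\big(\int_0^tg_0-h(0)\big)$. The preceding bounds imply
\[
 \|k\|_{L^\infty}\ls\delta^{1/2-b},\qquad
 \|k\|_{L^2}\ls\delta^{1-b},\qquad
 \|k'\|_{L^2}\ls\delta^{-b},
\]
and so $\|k\|_{H^a}\ls\delta^{1-a-b}$ by interpolation. Taking $a=b$ and
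$a=1-b$, and using density, we obtain \eqref{eq:inhom} with $\|G\|_{Z^{-b}}$
on the right. Finally, $U(-t)\cI(G)(t)$ is the unique continuous function on
$J$ which vanishes at $0$ and has distributional derivative $U(-t)G(t)$.
Thus $\cI(G)|_J$ depends only on the restriction of $G$, and we may take the
infimum over extensions.
\end{proof}

The last observation also shows that $z\in Z^b(J)$ is a solution with
$z(0)=z_0$ if and only if
\begin{equation}\label{eq:duhamel}
 z=U(t)z_0-i\,\cI(F(z)).
\end{equation}

\begin{lemma}\label{lem:apriori}
Let $z=(u,v)$ be a solution on $J=[0,T]$, where $T\le1$. Then
$z\in Z^{1-b}(J)$, the norm $\|u(t)\|_{L^2}$ is constant, and no other
solution on $J$ has the same initial value.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:duhamel}, \eqref{eq:F} and
\eqref{eq:inhom}, because $\psi(t)U(t)z_0$ lies in every $Z^a$.

For the second, let $\chi\in C_0^\infty((0,T))$ be real. Any two Schwartz
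functions $u,v$ satisfy
\[
 -\int\chi'(t)\|u(t)\|_{L^2}^2\,dt
 =2\Im\iint\chi\,\big(i\partial_tu+\Delta u-(\Re v)u\big)\,\bar u\,dx\,dt.
\]
Read the right-hand side as the pairing of $S^{-b}$ with $S^b$. Since
$i\partial_t+\Delta$ maps $S^{1-b}$ to $S^{-b}$ and $S^{1-b}\subset S^b$,
estimate \eqref{eq:bil1} shows that both sides are continuous on
$S^{1-b}\times W^b$. The identity therefore holds for an extension of the
solution, and then its right-hand side vanishes. Hence $\|u(t)\|_{L^2}$ is
constant.

Finally, let $z'$ be a second solution with $z'(t_0)=z(t_0)$, and let
$J'=[t_0,t_0+\delta]\subset J$. By \eqref{eq:duhamel}, \eqref{eq:F} and
\eqref{eq:inhom}, translated in time,
\[
 \|z-z'\|_{Z^b(J')}\ls\delta^{1/6}
 \big(1+\|z\|_{Z^b(J)}+\|z'\|_{Z^b(J)}\big)\|z-z'\|_{Z^b(J')}.
\]
So $z=z'$ on $J'$ once $\delta$ is below a threshold independent of $t_0$.
Finitely many such steps cover $J$.
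\end{proof}

We now solve the equation on a short interval and keep track of the growth
of the norm.

\begin{proposition}\label{prop:step}
There is $\varepsilon\in(0,1]$ such that the following holds for $A\ge1$,
$\delta=\varepsilon A^{-4}$ and $J=[0,\delta]$. Every $z_0=(u_0,v_0)$ with
$\|z_0\|_{\cH}\le A$ is the initial value of a solution $z$ on $J$, and
\begin{equation}\label{eq:growth}
 \|z\|_{C(J;\cH)}\le\|z_0\|_{\cH}+C\delta^{1/4}\|u_0\|_{L^2}^2+2\delta A.
\end{equation}
Any two such solutions satisfy
\begin{equation}\label{eq:lip}
 \|z-z'\|_{C(J;\cH)}\le2\|z_0-z_0'\|_{\cH}.
\end{equation}
\end{proposition}

\begin{proof}
Consider the closed ball of radius $2C_0\delta^{1/12}A$ about the origin in
$Z^b(J)$. By \eqref{eq:F} and \eqref{eq:inhom}, the Lipschitz constant of
$z\mapsto\cI(F(z))$ on this ball is at most $C\kappa$, where
\[
 \kappa:=\delta^{1/6}(1+\delta^{1/12}A)\le2\varepsilon^{1/6}.
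\]
We choose $\varepsilon$ so small that every factor $C\kappa$ in this proof
is at most $\frac12$. By \eqref{eq:hom} and $F(0)=0$, the right-hand side of
\eqref{eq:duhamel} is then a contraction of the ball into itself. Its fixed
point is the desired solution, and two fixed points satisfy
$\|z-z'\|_{Z^b(J)}\le2C_0\delta^{1/12}\|z_0-z_0'\|_{\cH}$. Inserting this
into \eqref{eq:F} and \eqref{eq:inhom} gives
\[
 \|z-z'\|_{C(J;\cH)}\le(1+C\kappa)\|z_0-z_0'\|_{\cH},
\]
which proves \eqref{eq:lip}. Taking $z'=0$ we get $\|z\|_{C(J;\cH)}\le2A$.

The first component of \eqref{eq:duhamel} and \eqref{eq:bil1} yield
\[
 \|u\|_{S^b(J)}\le C_0\delta^{1/12}\|u_0\|_{L^2}+C\kappa\|u\|_{S^b(J)},
\]
so $\|u\|_{S^b(J)}\ls\delta^{1/12}\|u_0\|_{L^2}$. The second component and
\eqref{eq:bil2} then give, for $t\in J$,
\begin{align*}
 \|v(t)\|_{H^{-1/2}}
 &\le\|v_0\|_{H^{-1/2}}+C\delta^{1/12}\|u\|_{S^b(J)}^2
   +\int_0^t\|v(s)\|_{H^{-1/2}}\,ds\\
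 &\le\|v_0\|_{H^{-1/2}}+C\delta^{1/4}\|u_0\|_{L^2}^2+2\delta A.
\end{align*}
Since $\|u(t)\|_{L^2}=\|u_0\|_{L^2}$ by Lemma~\ref{lem:apriori}, the
triangle inequality in $\R^2$ gives \eqref{eq:growth}.
\end{proof}

It remains to iterate, following \cite{CHT} and \cite[Section 5]{BHHT}.

\begin{proof}[Proof of Theorem \ref{main}]
The data correspond to $z_0=(u_0,v_0)$ with $\|z_0\|_{\cH}\le R$ and
$\|u_0\|_{L^2}\le r$. Put $A=2\la R\ra$ and $\delta=\varepsilon A^{-4}$.
Since $\delta^{1/4}=\varepsilon^{-3/4}A^3\delta$, the last two terms in
\eqref{eq:growth} add up to at most
\[
 K\delta A(1+A^2r^2),
\]
with an absolute constant $K\ge1$. Take $c=(20K)^{-1}$. The hypothesis on
$T$ then implies $4KT(1+A^2r^2)\le1$.

Let $t_j=j\delta/2$. For each $j\ge0$ with $t_j\le T$ we use
Proposition~\ref{prop:step} to construct a solution $z^{(j)}$ on
$[t_j,t_j+\delta]$, starting from $z_0$ if $j=0$ and from $z^{(j-1)}(t_j)$
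otherwise. The proposition applies at every step. Indeed, the $L^2$ norm of
the first component is conserved, and by induction the datum at time $t_j$
has norm at most
\[
 \frac A2+jK\delta A(1+A^2r^2)=\frac A2+2Kt_jA(1+A^2r^2)\le A.
\]
By Lemma~\ref{lem:apriori}, consecutive solutions agree where their
intervals overlap. They therefore define a function $z\in C([0,T];\cH)$
satisfying \eqref{eq:red}, and a smooth partition of unity in time shows
that $z\in Z^b([0,T])$. Uniqueness was proved in Lemma~\ref{lem:apriori}.
Applying \eqref{eq:lip} at each step, we obtain
\[
 \|z-z'\|_{C([0,T];\cH)}\le2^{1+2T/\delta}\|z_0-z_0'\|_{\cH}
\]
for any two data in $\mathbf H_{R,r}$. By Section~\ref{sect:reduced}, the
pair $(u,n)=(u,\Re v)$ has all the asserted properties.
\end{proof}

\begin{remark}\label{rem:class}
In \cite{BHHT} the system \eqref{eq:red} is solved in the space
$Y_T=X^S_{0,\frac12,1}(T)\times X^{W+}_{-\frac12,\frac12,1}(T)$. This is the
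variant of $Z^{1/2}([0,T])$ in which, at each dyadic frequency, the dyadic
modulations are summed in $\ell^1$. The Cauchy--Schwarz inequality and the
inclusion $\ell^1\subset\ell^2$ give
\[
 Z^{7/12}([0,T])\subset Y_T\subset Z^{5/12}([0,T]).
\]
By Lemma~\ref{lem:apriori}, our solution lies in the smallest of these
spaces and is unique in the largest. Thus Theorem~\ref{main} also holds with
the original choice of $\mathbf X_T$.
\end{remark}

\end{document}
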